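# Stochastic power-law and electrorheological fluids: martingale solutions for all exponents above 2d/(d+2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct martingale solutions of the stochastic generalized Navier–Stokes equations, satisfying the energy inequality, for every power-law index $p>2d/(d+2)$. This answers a question of Breit, who proved existence for $p>(2d+2)/(d+2)$. The index may be a random, merely measurable function of time and space, and transport noise is allowed. For variable exponents the result appears to be new even without noise. The main tool is a linear estimate that replaces the parabolic Lipschitz truncation.

## 1. Introduction

We study the system

$$
du+\operatorname{div}(u\otimes u-S)\,dt+\nabla d\pi=f\,dt+\Phi(u)\,dW+\sum_{k=1}^m(\xi_k\cdot\nabla)u\circ d\beta^k,\qquad \operatorname{div}u=0. \tag{1.1}
$$

The model stress is $S=(\kappa+|Du|)^{p-2}Du$, where $\kappa\ge0$ and $Du$ is the symmetric gradient. For electrorheological fluids, $p=p(t,x)$ varies in an interval $[p_-,p_+]$.

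### Previous results

*Constant exponent, no noise.* Diening, Růžička and Wolf [8] proved existence for $p>2d/(d+2)$ by parabolic Lipschitz truncation; see also [3, 5]. This is exactly the range in which $W^{1,p}$ embeds compactly in $L^2$.

*Constant exponent, with noise.* Terasawa and Yoshida [20] treated additive noise on the torus, with $p>9/5$ when $d=3$. Breit [2] obtained $p>(2d+2)/(d+2)$ for multiplicative noise on Lipschitz domains. In the remark after his main theorem he asks whether $p>2d/(d+2)$ can be reached. The obstacle is that the Lipschitz truncation is nonlinear and nonlocal in space-time, so it does not fit Itô's formula.

Lü and Zhu [15] record the lack of existence results below Breit's bound. For additive noise on the torus they construct solutions by convex integration, in a class larger than the energy class. Berkemeier [1] uses convex integration to construct special Leray–Hopf solutions for $p<2d/(d+2)$.

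*Variable exponent.* Bulíček, Gwiazda, Skrzeczkowski and Woźnicki [6] proved deterministic existence for $p_-\ge(3d+2)/(d+2)$, with $p$ log-Hölder continuous in $x$. Zhikov and Pastukhova [22] treat measurable exponents, in a smaller range than ours. Ko [13], in work on concentration-dependent exponents, proposes developing a variable-exponent parabolic truncation in order to reach $p_->2d/(d+2)$. Breit and Gmeineder [4] treat the periodic stochastic problem with a regular random exponent and $p_->3d/(d+2)$, or $p_->1$ if $d=2$.

### What is new

Theorem 1 gives the following.

1. Breit's question has a positive answer. For $d=3$ the bound drops from $8/5$ to $6/5$. On bounded planar domains it drops from $3/2$ to $1$.
2. The same bound holds for every bounded measurable exponent $p(t,x)$, possibly random, with no relation between $p_-$ and $p_+$. To my knowledge this is new for the deterministic unsteady equation too.
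3. The domain needs no boundary regularity. The stress law may be discontinuous, $\Phi$ need only be continuous and may have memory, and transport noise of any strength is allowed.

We make no claim about uniqueness or about $p_-\le 2d/(d+2)$.

### Method and credit

Our hypotheses on $\Phi$ follow a framework of Röckner, Zhu and Zhu [18], developed for delay equations. To construct a martingale solution, they control the coefficients as time-integrated functionals of whole paths, in a topology in which the laws are tight.

Their continuity hypothesis fails for a nonlinear stress $S(Du)$. We adjoin to the velocity path a stochastic flow and a family of memory terms. The enlarged paths are tight, and the constitutive law is closed along them. The limiting stress is thus identified path by path, without Itô's formula.

The closedness is a div–curl lemma in the Young measure form of Murat and Tartar. Its proof truncates first and then applies a linear projection, as Iwaniec–Sbordone [11] and Fonseca–Müller [9] do for stationary problems. It uses the intrinsic time scaling of [12], and localization through the curl as in [3]. Flow transformations and subtraction of a stochastic convolution are classical; an auxiliary Laplacian is also used in [15].

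## 2. The theorem

Let $d\ge2$, $T<\infty$ and $\mathbb T=(\mathbb R/\ell\mathbb Z)^d$. Let $O\subset\mathbb T$ be any nonempty open set, and put $Q=(0,T)\times O$. Functions on $O$ are extended by zero. This covers the periodic problem and, taking $\ell$ large, the no-slip problem on every bounded open subset of $\mathbb R^d$.

Write $\mathbb S$ for the symmetric matrices and $(\nabla v)_{ij}=\partial_jv_i$. Divergence acts on rows. The integral pairing on $\mathbb T$ is $(\cdot,\cdot)$, and $\|\cdot\|$ is the $L^2$ or Hilbert–Schmidt norm. The exponent conjugate to $r$ is $r'$.

Let $\mathcal V$ be the divergence-free fields in $C_c^\infty(O;\mathbb R^d)$. Let $H$ and $V_r$ be its closures in $L^2$ and $W^{1,r}$, and let $P_O$ be the orthogonal projection onto $H$.

**The stress.** Assume
$$\frac{2d}{d+2}<p_-\le p_+<\infty .$$
Let $\mathcal M$ be a Polish space of material parameters, and let $p:\mathcal M\to[p_-,p_+]$ be continuous. Let $\sigma:\mathcal M\times\mathbb S\to\mathbb S$ be Borel, continuous in its first argument and monotone in its second. Assume that, for some $c_0,c_1>0$,

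$$
|\sigma(e,A)|\le c_1(1+|A|)^{p(e)-1},\qquad \sigma(e,A):A\ge c_0|A|^{p(e)}-c_1. \tag{2.1}
$$

The constitutive graph is
$$
\mathcal G(e)=\{(A,B)\in\mathbb S^2:\ (B-\sigma(e,A')):(A-A')\ge0\ \text{ for all }A'\in\mathbb S\}.
$$
If $\sigma(e,\cdot)$ is continuous at $A$, then $(A,B)\in\mathcal G(e)$ means $B=\sigma(e,A)$. To see this, take $A'=A\pm\varepsilon M$ and let $\varepsilon\to0$.

The material is described by a measurable field $e:Q\to\mathcal M$. These fields form the Polish space $L^0(Q;\mathcal M)$, with convergence in measure.

The model law corresponds to $\mathcal M=[p_-,p_+]$ and $p(e)=e$. Adding a yield stress $\tau_0A/|A|$, set to $0$ at $A=0$, gives Bingham and Herschel–Bulkley fluids. Any monotone Carathéodory law $S(t,x,A)$ with the bounds (2.1) is also included: take $e(t,x)=(p(t,x),S(t,x,\cdot))$, with values in a closed subset of $\mathbb R\times C(\mathbb S;\mathbb S)$.

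**The Itô noise.** Let $U$ be a separable Hilbert space. As in [18], the hypotheses are imposed on paths. The map
$$\Phi:L^2(0,T;H)\to L^2(0,T;L_2(U,H))$$
is continuous and causal, meaning that $\Phi(v)|_{(0,t)}$ depends only on $v|_{(0,t)}$. It satisfies

$$
\int_0^t\|\Phi(v)\|^2\le c_1\Big(1+\int_0^t\|v\|^2\Big),\qquad t\le T. \tag{2.2}
$$

If $v$ is progressively measurable, then $\Phi(v)$ has a progressive version, namely the left derivative of its time integral. Examples are $\Phi(v)=(P_Og_j(v))_j$, where $g:\mathbb R^d\to\ell^2(\mathbb R^d)$ is continuous with linear growth, and delayed versions of these. This includes the noise in [2].

**The transport noise.** Let $\xi_1,\dots,\xi_m$ be smooth divergence-free fields on $\mathbb T$, and put $X_k=\xi_k\cdot\nabla$. For $v\in\mathcal V$, the Lie bracket $X_kv-(v\cdot\nabla)\xi_k$ lies in $\mathcal V$. Hence, for $v\in V_2$,

$$
P_OX_kv=L_kv:=X_kv+Y_kv,\qquad Y_kv:=-(I-P_O)\big((v\cdot\nabla)\xi_k\big). \tag{2.3}
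$$

The operator $Y_k$ is bounded on $L^2$. So for $\varphi\in\mathcal V$ the Itô correction $-\frac12(L_kv,X_k\varphi)$ extends continuously to all $v\in H$.

**Theorem 1.** *Let $\mathfrak L$ be a probability law on $H\times L^2(0,T;H)\times L^0(Q;\mathcal M)$ with*
$$M_0:=\int\big(\|u_0\|^2+\|f\|^2_{L^2(0,T;H)}\big)\,d\mathfrak L<\infty .$$
*There is a filtered probability space, satisfying the usual conditions, that carries*

- *a cylindrical $(\mathcal F_t)$-Wiener process $\mathbf W=(W,\beta)$ on $U\oplus\mathbb R^m$,*
- *$\mathcal F_0$-measurable data $(u_0,f,e)$ with law $\mathfrak L$,*
- *progressively measurable processes $u$ and $S$,*

*with the following properties.*

**(a)** *Almost surely $u$ is weakly continuous in $H$ and belongs to $L^{p_-}(0,T;V_{p_-})$. Moreover,*
$$
\mathbf E\Big[\sup_{t\le T}\|u(t)\|^2+\int_Q\big(|Du|^{p(e)}+|S|^{p(e)'}\big)\Big]\le C(1+M_0).
$$

**(b)** *Almost surely, $(Du,S)\in\mathcal G(e)$ a.e. in $Q$.*

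**(c)** *For every $\varphi\in\mathcal V$, almost surely for all $t$,*
$$
\begin{aligned}
(u(t),\varphi)={}&(u_0,\varphi)+\int_0^t\Big[(u\otimes u-S,\nabla\varphi)+(f,\varphi)-\tfrac12\sum_k(L_ku,X_k\varphi)\Big]\\
&+\int_0^t(\Phi(u)\,dW,\varphi)-\sum_k\int_0^t(u,X_k\varphi)\,d\beta^k .
\end{aligned}
$$

**(d)** *Almost surely, for $t_0=0$ and for a.e. $t_0>0$, and for all $t\ge t_0$,*
$$
\tfrac12\|u(t)\|^2+\int_{t_0}^t(S,Du)\le\tfrac12\|u(t_0)\|^2+\int_{t_0}^t\Big[(f,u)+\tfrac12\|\Phi(u)\|^2\Big]+\int_{t_0}^t(u,\Phi(u)\,dW).
$$

Taking zero noise and a Dirac law gives the deterministic result.

**Corollary 2.** *Let $p:Q\to[p_-,p_+]$ be measurable, with $p_->2d/(d+2)$. For every $u_0\in H$ and $f\in L^2(0,T;H)$, the unsteady $p(t,x)$-Navier–Stokes system has a weak solution satisfying the energy inequality.*

## 3. Compensated compactness

This section is deterministic. Fix $1<s<s_0\le2$. We write $\|\cdot\|_r$ for the $L^r$ norm on $(0,T)\times\mathbb T$.

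### 3.1 A bilinear estimate

**Lemma 3.** *Suppose that, in distributions on $(\mathbb R/T\mathbb Z)\times\mathbb T$,*
$$
\nabla w=E^0+E^1,\qquad \partial_tw=\operatorname{div}(G^0+G^1),
$$
*where $E^0,G^0\in L^{s'}$ and $E^1,G^1\in L^s$. Then, for all $\lambda,\mu>0$,*
$$
\Big|\int E^0:G^0\Big|\le C\lambda\mu\Big(\frac{\|E^0\|_{s'}}\lambda+\frac{\|G^0\|_{s'}}\mu\Big)\Big(\frac{\|E^1\|_{s}}\lambda+\frac{\|G^1\|_{s}}\mu\Big),
$$
*with $C$ independent of $\lambda$ and $\mu$.*

*Proof.* Put $\alpha=\mu/\lambda$. Let $\mathcal T$ act on each row as the space-time Fourier multiplier with symbol
$$
\frac{\alpha\,k\otimes k}{i\tau+\alpha|k|^2},
$$
taken to be $0$ when $k=0$.

This symbol is smooth away from the origin and parabolically homogeneous of degree zero, so it satisfies the Marcinkiewicz conditions. Those conditions are invariant under dilation of $\tau$, so their constants do not depend on $\alpha$. Cut the symbol off in a fixed small neighbourhood of the origin and apply de Leeuw's transference theorem [10]. It follows that $\mathcal T$ is bounded on periodic $L^r$ for $1<r<\infty$, uniformly in $\alpha$.

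The symbol is an orthogonal projection multiplied by $c=\alpha|k|^2/(i\tau+\alpha|k|^2)$, and $\operatorname{Re}c=|c|^2$. By Parseval's identity,

$$
\int\mathcal TF:(\mathcal TF-F)=0\qquad\text{for all real }F\in L^2. \tag{3.1}
$$

Set $a^j=E^j/\lambda$ and $b^j=G^j/\mu$. The equations give
$$\partial_tw-\alpha\Delta w=\mu\operatorname{div}(b^0+b^1-a^0-a^1).$$
Taking Fourier coefficients yields
$$a^0+a^1=\mathcal T(a^0-b^0)+\mathcal T(a^1-b^1).$$
We therefore have two expressions for one function:
$$
\delta:=\mathcal T(a^0-b^0)-a^0=a^1-\mathcal T(a^1-b^1).
$$
They give
$$
\|\delta\|_{s'}\le C(\|a^0\|_{s'}+\|b^0\|_{s'}),\qquad \|\delta\|_s\le C(\|a^1\|_s+\|b^1\|_s).
$$
With $F=a^0-b^0$, identity (3.1) reads $\int(a^0+\delta):(b^0+\delta)=0$. Hence
$$\Big|\int a^0:b^0\Big|\le\|\delta\|_s\,\|a^0+b^0+\delta\|_{s'},$$
which proves the lemma. ∎

### 3.2 Spatial operators and changes of variables

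We use the basic calculus of classical pseudodifferential operators on $\mathbb T$ [19]. An operator of order $j$ maps $W^{l+j,r}$ to $W^{l,r}$ for $1<r<\infty$. Principal symbols multiply under composition. Two operators of order $j$ with the same principal symbol differ by one of order $j-1$.

Let $\Delta^{-1}$ vanish on constants, and define
$$
P_{\mathbb T}=I-\nabla\Delta^{-1}\operatorname{div},\qquad \mathcal K=\nabla\Delta^{-1}P_{\mathbb T}\operatorname{div},\qquad \Pi M=\mathcal KM+(\mathcal KM)^{\mathsf T}.
$$
These operators have order zero. The operator $\mathcal K$ is the orthogonal projection onto gradients of divergence-free fields. We have $\operatorname{div}\mathcal KM=P_{\mathbb T}\operatorname{div}M$, and

$$
\nabla y=2\mathcal KDy,\qquad \Pi Dy=Dy\qquad\text{if }\operatorname{div}y=0. \tag{3.2}
$$

Fix a countable family $\mathcal C\subset C_c^\infty(O;[0,1])$ such that the indicator of every open rational ball in $O$ is a pointwise limit of members of $\mathcal C$. For $\zeta\in\mathcal C$ put
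$$
\Lambda v=\Delta^{-1}\operatorname{div}\big(\zeta(\nabla v-\nabla v^{\mathsf T})\big).
$$
Its adjoint is
$$\Lambda^*\psi=\operatorname{div}\big(\zeta\,\Delta^{-1}(\nabla\psi-\nabla\psi^{\mathsf T})\big).$$
By antisymmetry, $\Lambda v$ is divergence-free, and $\Lambda^*\psi\in\mathcal V$ for every smooth $\psi$ on $\mathbb T$.

The operators $\Lambda$, $\zeta P_{\mathbb T}$ and $P_{\mathbb T}\zeta$ have the same principal symbol. So there are operators $R_1,R_2$ of order zero with

$$
D\Lambda v=\zeta Dv+R_1v\quad(\operatorname{div}v=0),\qquad \Lambda\operatorname{div}M=\operatorname{div}\mathcal K(\zeta M)+R_2M. \tag{3.3}
$$

Let $\mathrm{Fl}$ be the space of continuous paths $(\phi_t)_{t\le T}$ of volume-preserving $C^1$ diffeomorphisms of $\mathbb T$. It is Polish under uniform convergence of $\phi_t$ and $\phi_t^{-1}$ in $C^1$. For $\phi\in\mathrm{Fl}$ and a matrix field $M$, put
$$
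M^\flat=(M\circ\phi)\nabla\phi,\qquad M^\sharp=(M\circ\phi)(\nabla\phi)^{-\mathsf T}.
$$
The chain rule and a change of variables give

$$
\nabla(y\circ\phi)=(\nabla y)^\flat,\qquad \langle\operatorname{div}M,\psi\circ\phi^{-1}\rangle=\langle\operatorname{div}M^\sharp,\psi\rangle,\qquad \int M^\flat:N^\sharp=\int M:N. \tag{3.4}
$$

If $\phi_n\to\phi$ in $\mathrm{Fl}$, write $\flat_n,\sharp_n$ for the corresponding operations. These operations, and composition with $\phi_n$, are uniformly bounded on $L^r$ for $1<r<\infty$. They converge strongly, and so do their adjoints, as one checks on continuous functions. They therefore preserve both strong and weak convergence of sequences.

### 3.3 A pointwise div–curl identity

We recall the fundamental theorem on Young measures [16, Chapter 6]. A sequence $v_n$ bounded in $L^{s_0}(Q)$ has a subsequence generating probability measures $(\nu_z)_{z\in Q}$. This means that
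$$\int_Q\psi(z,v_n(z))\,dz\to\int_Q\langle\nu_z,\psi(z,\cdot)\rangle\,dz$$
for every Carathéodory function $\psi$ for which $\psi(\cdot,v_n)$ is equi-integrable. If $\psi$ is only bounded below, the right side is at most the lower limit of the left side. The barycentre of $\nu_z$ is the weak limit of $v_n$ at $z$.

**Proposition 4.** *Let $u_n$ be divergence-free, let $S_n$ be symmetric, and let $\phi_n\to\phi$ in $\mathrm{Fl}$. Suppose that $u_n\to u$ in $L^s$, that $(Du_n,S_n)\rightharpoonup(Du,S)$ in $L^{s_0}$, and that $(Du_n,S_n)$ generates $(\nu_z)$. Suppose that for every $\zeta\in\mathcal C$,*

$$
\nabla w_n=2\big(\mathcal K(\zeta Du_n)\big)^{\flat_n}+a_n,\qquad \partial_tw_n=\operatorname{div}\Big(\big(\mathcal K(\zeta S_n)\big)^{\sharp_n}+g_n\Big)+h_n \tag{3.5}
$$

*in distributions on $(0,T)\times\mathbb T$. Here $w_n,h_n$ are bounded in $L^s$, $a_n,g_n$ converge strongly in $L^s$, and all four may depend on $\zeta$.*

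*Then for a.e. $z\in Q$ the following holds. If $\langle\nu_z,|A|^r+|B|^{r'}\rangle<\infty$ for some $r\in(s,s')$, then*
$$
\langle\nu_z,A:B\rangle=Du(z):S(z).
$$

The exceptional set does not depend on $r$. This is why the exponent in Theorem 1 needs no regularity.

*Proof.* **Step 1: reduction to the periodic setting.** Fix $\zeta\in\mathcal C$ and $\eta\in C_c^\infty((0,T);[0,1])$. Put $E_n=Du_n-Du$ and $G_n=S_n-S$. For functions, $o(1)$ will mean convergence to zero in $L^s$.

Pass to a subsequence with $w_n\rightharpoonup w$ and $h_n\rightharpoonup h$; this does not change $\nu$. Subtract from (3.5) its weak limit and multiply by $\eta$. The function $\hat w_n=\eta(w_n-w)$, extended periodically in time, satisfies

$$
\nabla\hat w_n=2\big(\mathcal K(\eta\zeta E_n)\big)^{\flat_n}+o(1),\qquad \partial_t\hat w_n=\operatorname{div}\Big(\big(\mathcal K(\eta\zeta G_n)\big)^{\sharp_n}+o(1)\Big)+\hat h_n. \tag{3.6}
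$$

Here $\hat h_n=\eta(h_n-h)+\eta'(w_n-w)$ tends to zero weakly in $L^s$. By the second equation, it has zero space-time mean.

Let $v_n$ be the mean-zero periodic solution of $\partial_tv_n-\Delta v_n=\hat h_n$. By the multiplier bound in Lemma 3, $\nabla^2v_n$ and $\partial_tv_n$ tend to zero weakly in $L^s$. Rellich's theorem gives $v_n\to0$ in $L^s$, and interpolation gives $\nabla v_n\to0$ in $L^s$. Replacing $\hat w_n$ by $\hat w_n-v_n$, we may assume that $\hat h_n=0$ in (3.6).

By (3.2) and (3.3), we also have

$$
(I-\Pi)(\eta\zeta E_n)=-\eta(I-\Pi)R_1(u_n-u)=o(1). \tag{3.7}
$$

**Step 2: truncation.** Fix $\lambda,\mu>0$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$
\rho(A,B)=\frac{|A|}\lambda+\frac{|B|}\mu,\qquad \rho_n=\rho(E_n,G_n),
$$
$$
\theta(x)=\min(x^s,x^{s'}),\qquad \Theta_n=\int\eta\zeta\,\theta(\rho_n).
$$
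Split the localized fields as
$$
(E_n^0,G_n^0)=\eta\zeta\,\chi(\rho_n)(E_n,G_n),\qquad (E_n^1,G_n^1)=\eta\zeta\,(1-\chi(\rho_n))(E_n,G_n).
$$
The first pair vanishes where $\rho_n\ge2$, and the second where $\rho_n\le1$. Thus

$$
\frac{\|E_n^0\|_{s'}}\lambda+\frac{\|G_n^0\|_{s'}}\mu\le C\Theta_n^{1/s'},\qquad \frac{\|E_n^1\|_{s}}\lambda+\frac{\|G_n^1\|_{s}}\mu\le C\Theta_n^{1/s}. \tag{3.8}
$$

Apply Lemma 3 to (3.6). Take $2(\mathcal KE_n^0)^{\flat_n}$ and $(\mathcal KG_n^0)^{\sharp_n}$ as the $L^{s'}$ parts, and put the $o(1)$ terms into the $L^s$ parts. By (3.4) and the symmetry of $G_n^0$, the pairing of the $L^{s'}$ parts is
$$2\int\mathcal KE_n^0:\mathcal KG_n^0=\int\Pi E_n^0:G_n^0 .$$
Therefore
$$\Big|\int\Pi E_n^0:G_n^0\Big|\le C\lambda\mu\,\Theta_n+o(1).$$

By (3.7), $(I-\Pi)E_n^0=-(I-\Pi)E_n^1+o(1)$. Hölder's inequality and (3.8) give the same bound for $\int(I-\Pi)E_n^0:G_n^0$. Adding the two bounds,

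$$
\Big|\int(\eta\zeta)^2\chi(\rho_n)^2\,E_n:G_n\Big|\le C\lambda\mu\int\eta\zeta\,\theta(\rho_n)+o(1). \tag{3.9}
$$

The constant $C$ depends on the uniform bounds for $(\nabla\phi_n)^{\pm1}$, but not on $\lambda,\mu,\eta,\zeta$.

**Step 3: localization.** Let $\hat\nu_z$ be $\nu_z$ translated to have barycentre zero. Since $s<s_0$, the functions $\theta(\rho_n)$ are equi-integrable. Letting $n\to\infty$ in (3.9) gives
$$
\Big|\int(\eta\zeta)^2\langle\hat\nu_z,\chi(\rho)^2A:B\rangle\,dz\Big|\le C\lambda\mu\int\eta\zeta\,\langle\hat\nu_z,\theta(\rho)\rangle\,dz.
$$
Let $\eta\zeta$ tend to the indicator of a rational cylinder, and then apply Lebesgue's differentiation theorem. For a.e. $z$ and all rational $\lambda,\mu>0$, we obtain

$$
\big|\langle\hat\nu_z,\chi(\rho)^2A:B\rangle\big|\le C\lambda\mu\,\langle\hat\nu_z,\theta(\rho)\rangle. \tag{3.10}
$$

For a.e. $z$ the measure $\hat\nu_z$ has a finite $s$-th moment, so both sides are continuous in $(\lambda,\mu)$. Hence, outside a single null set, (3.10) holds for all $\lambda,\mu>0$.

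**Step 4: choice of scales.** Fix such a point $z$, and let $r$ be as in the statement. Take $\lambda=R^{1/r}$ and $\mu=R^{1/r'}$, so that $\lambda\mu=R$. Since $\theta(x+y)\le2^{s'}(\theta(x)+\theta(y))$, the right side of (3.10) is at most
$$
C\big\langle\hat\nu_z,\ R\,\theta(|A|R^{-1/r})+R\,\theta(|B|R^{-1/r'})\big\rangle .
$$
Because $s<r<s'$,
$$
R\,\theta(|A|R^{-1/r})\le\min\big(|A|^r,\ |A|^{s'}R^{1-s'/r}\big).
$$
The same bound holds for $B$ with $r'\in(s,s')$ in place of $r$. By dominated convergence, the right side of (3.10) tends to $0$ as $R\to\infty$.

The left side tends to $|\langle\hat\nu_z,A:B\rangle|$, since $|A||B|\le|A|^r+|B|^{r'}$. So $\langle\hat\nu_z,A:B\rangle=0$, which is the claim. ∎

## 4. Approximation by delay equations

Fix $\gamma$ with $2<\gamma<p_-(d+2)/d$, and put
$$
q=\max(2,p_+),\qquad s_0=\min\Big(p_-,\,q',\,\frac{2\gamma}{\gamma+2}\Big)>1 .
$$
Fix $s\in(1,s_0)$. Then $[p_-,p_+]\subset(s,s')$. Let $V=V_q$, with $\|v\|_V^q=\int_{\mathbb T}(|v|^q+|\nabla v|^q)$.

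As in [5], let $\sigma_n(e,\cdot)$ be the mollification of $\sigma(e,\cdot)$ by a nonnegative kernel of radius $1/n$. It is continuous and monotone. By (2.1), uniformly in $n$ and $e$,

$$
\sigma_n(e,A):A\ge c\big(|A|^{p(e)}+|\sigma_n(e,A)|^{p(e)'}\big)-C. \tag{4.1}
$$

Averaging the monotonicity inequality for $\sigma$ gives

$$
(\sigma_n(e,A)-\sigma(e,A')):(A-A')\ge-\frac Cn(1+|A|+|A'|)^{p_+-1}. \tag{4.2}
$$

Take a stochastic basis carrying $\mathbf W$ and $\mathcal F_0$-measurable data of law $\mathfrak L$. Let $J_n$ be the projection onto spatial frequencies $|k|\le n$. For the unknown $u_n$, set $\bar u_n(t)=u_n(t-1/n)$ for $t>1/n$ and $\bar u_n(t)=0$ otherwise. Define
$$
b_n=\min(1,n/\|\bar u_n\|)\,J_n\bar u_n,\qquad \Phi_n=\Phi(\bar u_n),\qquad S_n=1_O\,\sigma_n(e,Du_n),
$$
$$
F_n=\tfrac1n|\nabla u_n|^{q-2}\nabla u_n-u_n\otimes b_n,\qquad r_n=f-\tfrac1n|u_n|^{q-2}u_n .
$$
We require $u_n(0)=u_0$ and, for all $\varphi\in V$,

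$$
\begin{aligned}
d(u_n,\varphi)={}&\Big[-(S_n+F_n,\nabla\varphi)+(r_n,\varphi)-\tfrac12\sum_k(L_ku_n,L_k\varphi)\Big]dt\\
&+(\Phi_n\,dW,\varphi)+\sum_k(L_ku_n,\varphi)\,d\beta^k .
\end{aligned}\tag{4.3}
$$

**Solvability.** On $[0,j/n]$, the processes $b_n$ and $\Phi_n$ depend only on $u_n|_{[0,(j-1)/n]}$. We argue by induction on $j$ and regard them as given. The field $b_n$ is divergence-free and bounded by a constant depending on $n$.

Equation (4.3) then has the form $du=\mathcal A(t,u)\,dt+\mathcal B(t,u)\,d\mathbf W$ in the triple $V\subset H\subset V^*$. The coefficients are progressive, $\mathcal A$ is hemicontinuous, and
$$
\begin{gathered}
2\langle\mathcal A(v)-\mathcal A(\tilde v),v-\tilde v\rangle+\|\mathcal B(v)-\mathcal B(\tilde v)\|^2\le0,\\
2\langle\mathcal A(v),v\rangle+\|\mathcal B(v)\|^2\le-\tfrac2n\|v\|_V^q+\|v\|^2+\|f\|^2+\|\Phi_n\|^2+C,\\
\|\mathcal A(v)\|_{V^*}\le C_n(1+\|f\|+\|v\|_V^{q-1}).
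\end{gathered}
$$
Here we used $(v\otimes b_n,\nabla v)=0$ and the cancellation of the terms $\|L_kv\|^2$.

These are the hypotheses of the Krylov–Rozovskii theorem [17, Theorem 4.2.4]. It gives a unique adapted solution with paths in $C([0,T];H)\cap L^q(0,T;V)$ and $\mathbf E\sup_t\|u_n\|^2<\infty$. Uniqueness makes the induction steps consistent.

**Energy estimate.** Since $(L_ku_n,u_n)=0$, Itô's formula [17, Theorem 4.2.5] gives

$$
\tfrac12\|u_n(t)\|^2+\int_0^t\Big[(S_n,Du_n)+\tfrac1n\|u_n\|_V^q\Big]=\tfrac12\|u_0\|^2+I_n(t), \tag{4.4}
$$

where
$$
I_n(t)=\int_0^t\Big[(f,u_n)+\tfrac12\|\Phi_n\|^2\Big]+\int_0^t(u_n,\Phi_n\,dW).
$$
By the Burkholder–Davis–Gundy inequality and (2.2), the expected supremum of the stochastic integral on $[0,t]$ is at most
$$\tfrac18\mathbf E\sup_{[0,t]}\|u_n\|^2+C\Big(1+\mathbf E\int_0^t\|u_n\|^2\Big).$$
Put
$$
N_n=\sup_t\|u_n\|^2+\int_Q\big(|Du_n|^{p(e)}+|S_n|^{p(e)'}\big)+\frac1n\int_0^T\|u_n\|_V^q .
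$$
Then (4.1), (4.4) and Gronwall's lemma yield

$$
\sup_n\mathbf EN_n\le C(1+M_0). \tag{4.5}
$$

By Korn's inequality on $\mathbb T$, $N_n$ controls $u_n$ in $L^{p_-}(0,T;V_{p_-})$. By parabolic interpolation it then controls $u_n$ in $L^{p_-(d+2)/d}$. It also controls $S_n$ in $L^{q'}$. The terms in $F_n$ and $r_n$ carrying the factor $1/n$ have $L^{q'}$ norm at most $n^{-1/q}N_n^{1/q'}$.

## 5. The enlarged paths

### 5.1 A pathwise form of the equation

Let $\phi$ be the flow of $d\phi_t=-\sum_k\xi_k(\phi_t)\circ d\beta^k$, with $\phi_0=\mathrm{id}$. By [14, Chapter 4], it is a continuous flow of smooth volume-preserving diffeomorphisms. For smooth $\psi$, the process $\psi_t=\psi\circ\phi_t^{-1}$ is continuous in every Sobolev space $H^l(\mathbb T)$ and solves

$$
d\psi_t=\tfrac12\sum_kX_k^2\psi_t\,dt+\sum_kX_k\psi_t\,d\beta^k. \tag{5.1}
$$

Fix $\zeta\in\mathcal C$, with its operator $\Lambda$. The commutators $C_k=\Lambda X_k-X_k\Lambda$ have order zero. Define the Hilbert–Schmidt valued process $\Gamma_n$ by
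$$
\Gamma_n(t)(h,x)=\Big(\Lambda\Phi_n(t)h+\sum_kx_k\,C_ku_n(t)\Big)\circ\phi_t,\qquad (h,x)\in U\oplus\mathbb R^m .
$$
By (4.5), $\sup_n\mathbf E\int_0^T\|\Gamma_n\|^2<\infty$. The memory term $Z_n=Z_n^\zeta$ is the solution on $\mathbb T$ of

$$
dZ_n=\Delta Z_n\,dt+\Gamma_n\,d\mathbf W,\qquad Z_n(0)=0. \tag{5.2}
$$

**Lemma 5.** *There are bounded operators $R_3,R_4$ from $H$ to $L^2$, independent of $n$, such that almost surely (3.5) holds with $\phi_n=\phi$ and*
$$
\begin{aligned}
w_n&=(\Lambda u_n)\circ\phi-Z_n,\\
a_n&=2(\mathcal KR_1u_n)^\flat-\nabla Z_n,\\
g_n&=\big(\mathcal K(\zeta F_n)+R_3u_n\big)^\sharp-\nabla Z_n,\\
h_n&=\big(R_2(S_n+F_n)+\Lambda r_n+R_4u_n\big)\circ\phi .
\end{aligned}
$$

*Proof.* The first equation of (3.5) follows from (3.2)–(3.4).

For the second, put $y_n=\Lambda u_n$ and test (4.3) with $\Lambda^*\psi\in\mathcal V$. Since $L_ku_n\in H$, we have $(L_ku_n,L_k\varphi)=(L_ku_n,X_k\varphi)$. So, in $H^{-l}(\mathbb T)$ for large $l$,
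$$
dy_n=\Lambda\Big[\operatorname{div}(S_n+F_n)+r_n+\tfrac12\sum_kX_kL_ku_n\Big]dt+\Lambda\Phi_n\,dW+\sum_k(X_ky_n+C_ku_n)\,d\beta^k .
$$
By (2.3),
$$\Lambda X_kL_ku_n=X_k^2y_n+(X_kC_k+C_kX_k+\Lambda X_kY_k)u_n.$$

Apply Itô's product rule in $H^{-l}\times H^l$ to $\langle y_n,\psi_t\rangle=(y_n\circ\phi_t,\psi)$, using (5.1). Since $X_k$ is skew-adjoint,
$$
\langle X_ky_n,\psi_t\rangle+\langle y_n,X_k\psi_t\rangle=0,
$$
$$
\tfrac12\langle X_k^2y_n,\psi_t\rangle+\tfrac12\langle y_n,X_k^2\psi_t\rangle+\langle X_ky_n,X_k\psi_t\rangle=0 .
$$
The remaining cross variation is $-\sum_k\langle X_kC_ku_n,\psi_t\rangle\,dt$. Hence
$$
d(y_n\circ\phi_t,\psi)=\big\langle\Lambda\operatorname{div}(S_n+F_n)+\Lambda r_n+\mathcal Ru_n,\psi_t\big\rangle\,dt+(\Gamma_n\,d\mathbf W,\psi),
$$
where
$$\mathcal R=\tfrac12\sum_k(C_kX_k-X_kC_k+\Lambda X_kY_k).$$
The operator $\mathcal R$ is bounded from $H$ to $H^{-1}(\mathbb T)$. We can therefore write $\mathcal R=\operatorname{div}R_3+R_4$, with $R_3,R_4$ bounded from $H$ to $L^2$.

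Now subtract (5.2). The stochastic integral cancels. By (3.3) and (3.4), what remains is the second equation of (3.5), tested with $\psi$ and integrated in time. It holds almost surely for all Fourier modes $\psi$ simultaneously, and hence in distributions. ∎

### 5.2 Tightness

**Lemma 6.** *The laws of $u_n$ are tight in $L^2(0,T;H)$. For each $\zeta$, the laws of $Z_n^\zeta$ are tight in $L^2(0,T;H^1(\mathbb T))$.*

*Proof.* We use two elementary facts.

(i) Let $x_n(t)=x_n(0)+\int_0^tc_n+M_n(t)$ be real processes, where $M_n$ is a continuous martingale starting at $0$. Suppose that $x_n(0)$ and $\|c_n\|_{L^1}$ are bounded in probability and that $\sup_n\mathbf E\langle M_n\rangle_T<\infty$. Then $(x_n)$ is tight in $L^2(0,T)$. Indeed,
$$\mathbf E\int_0^{T-h}|M_n(t+h)-M_n(t)|^2dt\le h\,\mathbf E\langle M_n\rangle_T .$$
So $M_n$ is bounded in mean square in $H^{1/4}(0,T)$, and both $H^{1/4}$ and $W^{1,1}$ embed compactly in $L^2(0,T)$.

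(ii) A sequence $x_n$ in a separable Banach space is tight if, for each $\varepsilon>0$, there is a tight sequence $x_n'$ with $\sup_n\mathbf P(\|x_n-x_n'\|>\varepsilon)<\varepsilon$.

Let $(\varphi_j)\subset\mathcal V$ be an orthonormal basis of $H$, and let $P_N$ project onto its first $N$ elements. By (i), (4.3) and (4.5), the sequence $(P_Nu_n)_n$ is tight. The embedding $V_{p_-}\subset H$ is compact, so $\|v-P_Nv\|\le\varepsilon_N\|v\|_{V_{p_-}}$ with $\varepsilon_N\to0$. Thus
$$
\int_0^T\|u_n-P_Nu_n\|^2\le\varepsilon_N\,\sup_t\|u_n\|\int_0^T\|u_n\|_{V_{p_-}} .
$$
Fact (ii) proves the first claim.

The time delays of a compact subset of $L^2(0,T;H)$ form a relatively compact set. Hence $\bar u_n$ is tight. The process $\Gamma_n$ is a continuous function of $(\bar u_n,u_n,\phi)$, so it is tight in $L^2(0,T;L_2(U\oplus\mathbb R^m,L^2))$. Consequently $\int_0^T\|(I-J_N)\Gamma_n\|^2\to0$ in probability as $N\to\infty$, uniformly in $n$.

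Apply Itô's formula to $\|(I-J_N)Z_n\|^2$, stopped when $\int_0^t\|(I-J_N)\Gamma_n\|^2$ reaches $\delta$. This gives
$$
\mathbf P\Big(\int_0^T\|\nabla(I-J_N)Z_n\|^2>\varepsilon\Big)\le\frac\delta\varepsilon+\mathbf P\Big(\int_0^T\|(I-J_N)\Gamma_n\|^2\ge\delta\Big).
$$
By (i), the sequence $(J_NZ_n)_n$ is tight for each $N$. Poincaré's inequality and (ii) prove the second claim. ∎

## 6. Proof of Theorem 1

**Step 1: almost sure representation.** Put $\Sigma_n(t)=\int_0^tS_n$. By (4.5) and the Arzelà–Ascoli theorem, $\Sigma_n$ is tight in $C([0,T];W^{-1,q'}(\mathbb T))$. Regard $\mathbf W$ as a sequence of real Brownian motions. By Lemma 6, the variables
$$
\Xi_n=\big(u_0,f,e,\mathbf W,\phi,u_n,\Sigma_n,N_n,(Z_n^\zeta)_{\zeta\in\mathcal C}\big)
$$
are tight in a countable product of Polish spaces. Pass to a subsequence that converges in law.

We use Dudley's form of the Skorokhod theorem [21, Theorem 1.10.4 and Addendum 1.10.5]. It gives a new probability space and measure-preserving maps $\pi_n$ from it to the old one, such that $\Xi_n\circ\pi_n$ converges almost surely.

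Pull back all objects of level $n$ by $\pi_n$, including the filtration. Every almost sure identity above is preserved. We keep the notation, except that the data, noise and flow become $u_{0,n},f_n,e_n,\mathbf W_n,\phi_n$. Denote the limit by
$$(u_0,f,e,\mathbf W,\phi,u,\Sigma,N,(Z^\zeta)).$$
The limiting data have law $\mathfrak L$, and $\mathbf EN\le C(1+M_0)$ by Fatou's lemma.

Almost surely $\sup_nN_n<\infty$. The bounds after (4.5) therefore give, with $S=\partial_t\Sigma$,
$$
u_n\rightharpoonup u\ \text{ in }L^{p_-}(0,T;V_{p_-}),\qquad u_n\to u\ \text{ in }L^\gamma,\qquad S_n\rightharpoonup S\ \text{ in }L^{q'} .
$$
The cutoff in $b_n$ is eventually inactive, so $\bar u_n$ and $b_n$ both tend to $u$ in $L^2$. Hence, almost surely,

$$
F_n\to-u\otimes u\ \text{ and }\ r_n\to f\ \text{ in }L^{s_0},\qquad \Phi_n\to\Phi(u)\ \text{ in }L^2(0,T;L_2(U,H)). \tag{6.1}
$$

**Step 2: the equation.** Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by
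$$(u_0,\,f,\,e,\,\mathbf W|_{[0,t]},\,u|_{(0,t)},\,\Sigma|_{[0,t]}).$$
At level $n$, the corresponding variables are independent of the increments of $\mathbf W_n$ after time $t$. Independence passes to the limit, so $\mathbf W$ is an $(\mathcal F_t)$-Wiener process. Left derivatives of time integrals give progressive versions of $u$, $S$ and $\Phi(u)$.

We need a standard fact (compare [7, Lemma 2.1]). Suppose that $\Psi_n\to\Psi$ almost surely in $L^2(0,T;\ell^2)$, each integrand being progressive for its own filtration. Then
$$\int_0^\cdot\Psi_n\,d\mathbf W_n\to\int_0^\cdot\Psi\,d\mathbf W$$
uniformly in time, in probability.

To prove this, keep the first $j$ coordinates of each integrand and average them over $(t-1/j,t)$, extending by zero to negative times. For fixed $j$, the resulting integrals converge uniformly, by integration by parts. As $j\to\infty$, the errors in the integrands tend to zero in $L^2$ uniformly in $n$, because a convergent sequence is relatively compact. The errors in the integrals are then controlled by
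$$
\mathbf P\Big(\sup_t\Big|\int_0^t\Psi\,d\mathbf W\Big|>\varepsilon\Big)\le\frac{\delta}{\varepsilon^2}+\mathbf P\Big(\int_0^T|\Psi|^2\ge\delta\Big).
$$

By this fact and (6.1), for each $\varphi\in\mathcal V$ the process $(u_n,\varphi)$ converges uniformly in probability to the right side of (c). Also $\Phi_n^*u_n\to\Phi(u)^*u$ in $L^2(0,T;U)$, since $u_n$ is bounded in $L^\infty(0,T;H)$ and converges in $L^2(0,T;H)$. So $I_n$ converges uniformly in probability to
$$
I(t)=\int_0^t\Big[(f,u)+\tfrac12\|\Phi(u)\|^2\Big]+\int_0^t(u,\Phi(u)\,dW).
$$

Pass to a subsequence along which these convergences are almost sure, for $I_n$ and for all $(u_n,\varphi_j)$. Then $u$ has an adapted, weakly continuous version with $u(0)=u_0$ and $u_n(t)\rightharpoonup u(t)$ for every $t$. In particular $\sup_t\|u\|^2\le N$. This proves (c).

**Step 3: the constitutive law.** Fix a sample point at which all the above convergences hold, and at which (4.4) and Lemma 5 hold for all $n$ and $\zeta$. From now on subsequences may depend on this point. This is harmless, because the remaining assertions concern only $u$ and $S$, which are already defined.

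Choose a subsequence such that $e_n\to e$ a.e., $u_n(t)\to u(t)$ in $H$ for a.e. $t$, and $(Du_n,S_n)$ generates a Young measure $(\nu_z)$. Write $p(z)=p(e(z))$.

Since $p(e_n)\to p(e)$ a.e., for every $R$ we have
$$
\int_Q\big\langle\nu_z,R\wedge(|A|^{p(z)}+|B|^{p(z)'})\big\rangle\,dz=\lim_n\int_QR\wedge\big(|Du_n|^{p(e_n)}+|S_n|^{p(e_n)'}\big)\le N .
$$
Letting $R\to\infty$ gives

$$
\int_Q\big\langle\nu_z,|A|^{p(z)}+|B|^{p(z)'}\big\rangle\,dz\le N. \tag{6.2}
$$

Jensen's inequality now completes the proof of (a).

We next check the hypotheses of Proposition 4. By Lemma 5, (3.5) holds with the flows $\phi_n\to\phi$. The sequences $w_n$ and $h_n$ are bounded in $L^s$. The sequences $a_n$ and $g_n$ converge strongly in $L^s$, because $u_n$, $F_n$ and $\nabla Z_n^\zeta$ do. By (6.2), we may take $r=p(z)\in(s,s')$ at almost every $z$. Therefore

$$
\langle\nu_z,A:B\rangle=Du(z):S(z)\qquad\text{for a.e. }z\in Q. \tag{6.3}
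$$

For a.e. $z$, every point of $\operatorname{supp}\nu_z$ is a cluster point of $(Du_n(z),S_n(z))$. This follows by applying the Young measure theorem to the integrands
$$\psi_j(z,y)=1\wedge\inf_{n\ge j}|y-(Du_n(z),S_n(z))|.$$
By (4.2) and the continuity of $\sigma(\cdot,A')$, every such cluster point lies in $\mathcal G(e(z))$.

Using (6.3) and the formula for the barycentre, we conclude that for every $A'\in\mathbb S$,
$$
\big(S(z)-\sigma(e(z),A')\big):\big(Du(z)-A'\big)=\big\langle\nu_z,(B-\sigma(e(z),A')):(A-A')\big\rangle\ge0 .
$$
This is (b).

**Step 4: the energy inequality.** By (4.1), $S_n:Du_n\ge-C$. Apply lower semicontinuity to the integrand $\max(A:B,-C)$ and use (6.3). For all $t_0\le t$, this gives
$$
\liminf_n\int_{t_0}^t(S_n,Du_n)\ge\int_{t_0}^t\!\int_O\langle\nu_z,A:B\rangle\,dz=\int_{t_0}^t(S,Du).
$$
Subtract (4.4) at time $t_0$ from (4.4) at time $t$, and drop the nonnegative term with the factor $1/n$. We have $I_n\to I$ uniformly and $u_n(t)\rightharpoonup u(t)$ for every $t$. We also have $u_n(t_0)\to u(t_0)$ strongly for $t_0=0$ and for a.e. $t_0$. Taking the lower limit gives (d). ∎
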